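# The leading correction to the Thomas-Fermi kinetic energy of a trapped two-dimensional Fermi gas at all temperatures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the leading correction to the Thomas-Fermi kinetic energy functional of an ideal two-dimensional Fermi gas in a smooth trap, uniformly in temperature down to $T=0$. The known finite-temperature gradient correction is proved to hold for $T\gg\hbar^{2/3}$. At lower temperatures it is replaced by an integral along the classical turning line, with a universal coefficient that crosses over from $2-\pi^2/6$ to $1/2$. If periodic orbits have measure zero, the correction at $T=0$ is $(48\pi)^{-1}\oint|\nabla V|\,dl$. For $N$ particles this is asymptotically a von Weizsäcker term with coefficient $1/(2\ln N)$.

## I. INTRODUCTION

Confined two-dimensional (2D) Fermi gases are realized in semiconductor quantum dots and in flat atomic traps. Their description by orbital-free density-functional theory requires an approximation to the noninteracting kinetic energy (KE). The simplest is the Thomas-Fermi (TF) functional, which in three dimensions is improved by a gradient term of von Weizsäcker (vW) form.

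In 2D the usual expansions give no such term at zero temperature [1]. Brack and van Zyl even found that the TF functional, evaluated on the exact density of the closed-shell isotropic oscillator, returns the exact KE [2]. At $T>0$, van Zyl, Berkane, Bencheikh and Farrell derived a nonzero correction by a formal extended Thomas-Fermi expansion [3]. Their correction vanishes pointwise as $T\to0$, and their expansion becomes singular at the turning line. They left open how to remove this singularity, and whether the empirical vW coefficient used at $T=0$ can be justified.

Later work has pointed to the edge of the cloud. In Ref. [4] the correction for the oscillator was interpreted as an edge effect and fitted by a vW term. Trappe *et al.* obtained the correction $(24\pi)^{-1}\oint|\nabla V|\,dl$ to the total energy [5]. They noted that the corresponding density functional, proportional to $\delta(\rho)(\nabla\rho)^2$, is ambiguous, and they went on to develop Airy-averaged functionals of the potential [6]. The Airy profile of the edge is known at zero and finite temperature [7], and has been established rigorously at $T=0$ [8]. Turning-point corrections to energies have been studied in one dimension [9]. Csirik has recently proved the gradient expansion for small periodic perturbations of a uniform three-dimensional gas, where there is no edge [10]. To our knowledge, none of these works determines the error of the 2D TF functional on the exact density of a general trap.

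In this paper we determine that error at every temperature. The general result is Eq. (28). At $T=0$, if periodic orbits have measure zero, it reads

$$
K=\frac{\pi\hbar^2}{2m}\int\rho^2\,d^2x+\frac1{48\pi}\oint_\Gamma|\nabla V|\,dl+o(1),\tag{1}
$$

where $K$ and $\rho$ are the exact KE and density, and $\Gamma$ is the turning line. The correction is nonzero, and it is exactly half of the energy shift of Ref. [5].

Section II derives the density, the KE, and the effective vW coefficient. Section III compares the results with the exactly solvable oscillator, and Sec. IV concludes.

## II. EXTENDED THOMAS-FERMI THEORY DOWN TO ZERO TEMPERATURE

We set $k_B=1$ and $h=\hbar/\sqrt{2m}$, and measure energies from the chemical potential. Let $E_j$ and $\varphi_j$ be the eigenvalues and real eigenfunctions of $H=-h^2\nabla^2+V$. Let $f_T(E)=1/(e^{E/T}+1)$, with $f_0(0)=1/2$. Including spin,

$$
\rho=2\sum_jf_T(E_j)\varphi_j^2,\qquad K=2h^2\sum_jf_T(E_j)\int|\nabla\varphi_j|^2 .
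$$

We use the scaled density $n=2\pi h^2\rho$. Its TF approximation is $n_0=L_T(V)$, where $L_T(v)=T\ln(1+e^{-v/T})$. The TF functional is [3]

$$
K_{\rm TF}[\rho]=\frac1{2\pi h^2}\int\tau_T(n),\qquad \tau_T(n)=-T^2\,{\rm Li}_2(1-e^{n/T}).\tag{2}
$$

At $T=0$ we have $L_0(v)=v_-$ and $\tau_0(n)=n^2/2$, where $v_\pm=\max(\pm v,0)$.

We let $h\to0$ at fixed $V$, so that $N$ is of order $h^{-2}$. The temperature may depend on $h$ in any way within a fixed interval $[0,T_0]$. Writing $F=|\nabla V|$, we make two assumptions.

**(A1)** $V$ is smooth, its derivatives of order two and higher are bounded, $V\ge c|x|^2-C$, and $\min V<0$. Moreover $F>0$ on $\Gamma=\{V=0\}$.

**(A2)** Either $T/h\to\infty$, or the periodic orbits of $p^2+V$ at energy zero have zero Liouville measure.

By (A1), $F^2\le C(1+V_+)$, and the set $\{|V|\le E\}$ has area at most $CE$ for every $E>0$. Constants never depend on $h$ or $T$. It suffices to prove each limit along subsequences, so we may assume that $T/h$ and $T/h^{2/3}$ converge in $[0,\infty]$.

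### A. Short-time propagator

We start from a theorem of Fujiwara [11]. Under (A1) there is a $t_0>0$ such that, exactly,

$$
e^{-itH/h}(x,y)=\frac{a(t,x,y;h)}{4\pi iht}\,e^{iS(t,x,y)/h},\qquad 0<|t|\le t_0 .\tag{3}
$$

Here $S$ is the action of the unique classical path from $y$ to $x$. The amplitude $a$ is $C^1$ in $t$ and equals 1 at $t=0$. It is bounded together with all its spatial derivatives, uniformly in $t$ and $h\le1$.

Write the path as $q(s)=y+s(x-y)+\xi(s)$, $0\le s\le1$. Then $\xi''=-2t^2\nabla V(q)$ and $\xi(0)=\xi(1)=0$. Iteration shows that $\xi$ is smooth in $(t^2,x,y)$, with derivatives in $x,y$ of order $t^2$. For $x=y$ it gives $\xi=t^2s(1-s)\nabla V+O(t^4F)$. Since $S=\int_0^1[|q'|^2/4t-tV(q)]\,ds$ and $\nabla_xS=q'(1)/2t$, we find at $x=y$

$$
\begin{gathered}
S=-tV+W,\qquad W=-\tfrac1{12}t^3F^2+O(|t|^5F^2),\\
\nabla_xS=O(|t|F),\qquad \nabla_x^2S=\frac1t-\frac t3\nabla^2V+O\big((1+F)|t|^3\big).
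\end{gathered}\tag{4}
$$

The Schrödinger equation becomes

$$
\partial_ta+2\nabla_xS\cdot\nabla_xa=-(\nabla_x^2S-1/t)\,a+ih\nabla_x^2a .\tag{5}
$$

The left side is the derivative along the path, and $\nabla_x^2S-1/t$ is $O(t)$ with all its spatial derivatives. Integrating along the path shows that $a-1$ and its spatial derivatives are $O(t^2+h|t|)$. Inserting this once more improves the bound to $O(t^2)$. At $x=y$, Eqs. (4) and (5) then give

$$
\partial_ta=\tfrac t3\nabla^2V+O\big((1+F)t^2\big),\qquad a=1+\tfrac{t^2}6\nabla^2V+O\big((1+F)|t|^3\big).\tag{6}
$$

From now on $a$, $S$ and $W$ denote diagonal values.

We need two estimates on the compact set $\mathcal B=\{V\le1\}$. Fix $\eta\in(0,1/2)$ such that $F>0$ wherever $|V|\le2\eta$. Let $v=V(x)-E$ with $|E|\le\eta$, and put $d=|v|+h^{2/3}$. After decreasing $t_0$, we have $|\partial_t^3W|\ge c$ where $|V|\le2\eta$, and $|\partial_t(W-tv)|\ge\eta/2$ elsewhere in $\mathcal B$. Van der Corput's lemma [12] in the first case, and partial integration in the second, give

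$$
\Big|\int b(t)\,e^{i(W-tv)/h}dt\Big|\le Ch^{1/3}\big(\sup|b|+{\rm Var}\,b\big)\tag{7}
$$

for $b$ supported in $[-t_0,t_0]$, where ${\rm Var}$ is the total variation.

Fix a smooth even cutoff $\psi$, supported in $(-t_0,t_0)$ and equal to 1 on $[-t_0/2,t_0/2]$. Put $M(s)=\pi s/\sinh\pi s$ and $\vartheta=T/h$. We claim that, for $k=1,2$,

$$
I_k=\int M(\vartheta t)\,\frac{\psi e^{iW/h}-1}{t^k}\,e^{-itv/h}dt\quad\text{satisfies}\quad|I_k|\le Ch^{1/3}d^{-k/2}.\tag{8}
$$

To see this, let $t_1=c\sqrt d$ with $c$ small, and split the integral using $\psi_1(t)=\psi(t_0t/t_1)$.

In the outer part, the term containing $e^{iW/h}$ is $O(h^{1/3}t_1^{-k})$ by Eq. (7). If $|v|\ge h^{2/3}$, the other term is $O(h|v|^{-1}t_1^{-k})$ by partial integration. Otherwise it is $O(t_1^{1-k})$; for $k=1$ this is the boundedness of Dirichlet's integral.

If $|v|\le h^{2/3}$, the inner part is at most $Ct_1^{4-k}/h$, which suffices. Otherwise write it as

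$$
\frac ih\int_0^1d\gamma\int\psi_1M(\vartheta t)\frac W{t^k}\,e^{i(\gamma W-tv)/h}dt .
$$

The derivative of $\gamma W-tv$ is at least $|v|/2$ in modulus, and its next two derivatives are $O(|v|/t_1)$ and $O(|v|/t_1^2)$. For $j\le2$, the $j$th derivative of the amplitude has $L^1$ norm $O(t_1^{4-k-j})$, uniformly in $\vartheta$. Two partial integrations give $O(hv^{-2}t_1^{2-k})$. This proves Eq. (8).

### B. Semiclassical spatial density

*The forbidden region.* Insert $V(x+y)\ge V(x)+y\cdot\nabla V(x)-C|y|^2$ into the Feynman-Kac formula. Separate the linear and quadratic terms by the Cauchy-Schwarz inequality. The time average of a standard Brownian bridge has variance $1/12$, and the quadratic term contributes a bounded factor when $h\beta$ is small. Hence

$$
e^{-\beta H}(x,x)\le\frac C{h^2\beta}\exp\Big(-\beta V+\frac{h^2\beta^3F^2}6\Big).\tag{9}
$$

With $T_*=\max(T,h^{2/3})$ we have $f_T(E)\le e^{-E/T_*}$. Therefore, for small $h$,

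$$
n+n_0\le CT_*e^{-V/2T_*}\qquad(V\ge0).\tag{10}
$$

*Separation of time scales.* Introduce the local spectral measure

$$
\sigma_x=4\pi h\sum_j\varphi_j(x)^2\,\delta(\lambda-E_j/h).
$$

Then $n=h\int f_\vartheta\,d\sigma_x$. Comparison with the free heat kernel gives the crude bound $\sigma_x((-\infty,\lambda])\le Ch^{-1}(1+h\lambda_+)$ for all $x$. As in Ref. [3], temperature enters through a multiplier:

$$
f_\vartheta(\lambda)=\frac1{2\pi i}\int\frac{M(\vartheta t)}{t-i0}e^{-it\lambda}dt .\tag{11}
$$

Inserting $\psi$ in this integral convolves $f_\vartheta$ with $\kappa(\lambda)=(2\pi)^{-1}\int\psi e^{-it\lambda}dt$. Set

$$
G=f_\vartheta-f_\vartheta*\kappa,\qquad G_1=\lambda f_\vartheta-(\lambda f_\vartheta)*\kappa .
$$

Both functions are bounded, and their Fourier transforms vanish for $|t|\le t_0/2$. Partial integration and the exponential decay of $M$ give, for every $\nu$,

$$
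|G|+|G_1|\le C_\nu(1+\vartheta)^{-\nu}(1+|\lambda|)^{-\nu},\qquad\int G\,d\lambda=\int G_1\,d\lambda=0 .\tag{12}
$$

Thus $n=n^s+h\int G\,d\sigma_x$, where the short-time part is

$$
n^s=n_0-\frac h{2\pi}\int M(\vartheta t)\,\frac{\psi\,a\,e^{iW/h}-1}{t^2}\,e^{-itV/h}dt .\tag{13}
$$

To justify Eq. (13), replace $V$ by $V-\mu$. By Eq. (3), the Fourier transforms in $\mu$ of the two sides agree away from $t=0$, so the two sides differ by a polynomial. Both vanish as $\mu\to-\infty$, so the polynomial is zero.

*Long times.* Let $\hat b(\lambda)=\int b(t)e^{-it\lambda}dt$, with $b$ smooth and supported in $(-t_0,t_0)$. The same argument, followed by Eqs. (6)–(8), gives on $\mathcal B$

$$
\int\hat b(\lambda-E/h)\,d\sigma_x=\int\frac{b\,a\,e^{i(W-tv)/h}}{i(t-i0)}dt=2\pi b(0)f_0(v)+O(h^{1/3}d^{-1/2}).\tag{14}
$$

Choose $\hat b\ge0$ with $\hat b\ge1$ on $[0,1]$. It follows that $\sigma_x([\lambda,\lambda+1])\le C$ for $x\in\mathcal B$ and $|\lambda|\le\eta/h$. Together with Eq. (12) and the crude bound, this shows that the integrals of $G$ and $G_1$ against $\sigma_x$ are bounded on $\mathcal B$. They tend to zero if $\vartheta\to\infty$.

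Suppose instead that $\vartheta$ stays bounded, so that periodic orbits have measure zero. We show that

$$
\sigma_x\to d\lambda\quad\text{weakly on compact sets, for almost every }x\text{ with }V(x)<0 .\tag{15}
$$

The argument is a semiclassical version of those of Safarov and of Sogge and Zelditch [13].

First, almost every orbit that returns to its initial position is periodic. Parametrize the energy surface by $x$ and the angle $\alpha$ of $p$. Near a returning point, choose the flight time smoothly so that the component of $x'-x$ along the returning velocity vanishes. The resulting map $(x,p)\mapsto(x',p')$ preserves $dp\wedge dx$ on the energy surface. Countably many such maps cover all returns.

A smooth function has zero differential almost everywhere on its zero set. Hence $dx'=dx$ almost everywhere on $\{x'=x\}$. There $d(p'-p)\wedge dx=0$, which gives $\partial_\alpha p'=\partial_\alpha p$. Differentiating $|p'|^2=-V(x')$ gives $p'\cdot\partial_\alpha p=0$, so $p'=\pm p$. Almost everywhere on $\{p'=-p\}$ we would have $\partial_\alpha p'=-\partial_\alpha p$, a contradiction. Thus $p'=p$ at almost every returning point. By (A2) and Fubini's theorem, the returning directions form a null set for almost every $x$.

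Fix such an $x$, and let $b$ be smooth with compact support away from $t=0$. The momenta that return at a time in ${\rm supp}\,b$ form a compact null subset of the circle $p^2=-V(x)$. Choose a real cutoff $A(p)$, supported in a fixed annulus around this circle and equal to 1 near that subset. We can arrange that $\int A^2\delta(p^2+V(x))\,d^2p\le\varepsilon$. Put $\phi=A(-ih\nabla)\delta_x$.

Semiclassical wave front sets follow the classical flow [14], and $\hat b(H/h)$ localizes to energy zero. Therefore $\langle\delta_x,\hat b(H/h)(\delta_x-\phi)\rangle=O(h^\infty)$. Next choose $\hat b_1\ge|\hat b|$, with $b_1$ supported close to $t=0$. The short-time WKB representation of $e^{-itH/h}A(-ih\nabla)$ [14] and stationary phase in $(t,|p|)$ give

$$
h\langle\phi,\hat b_1(H/h)\phi\rangle\to\frac{b_1(0)}{2\pi}\int A^2\delta(p^2+V(x))\,d^2p\le C\varepsilon .
$$

Since $h\langle\delta_x,\hat b_1(H/h)\delta_x\rangle\le C$, the Cauchy-Schwarz inequality yields $\limsup|\int\hat b\,d\sigma_x|\le C\sqrt\varepsilon$. Combining this with Eq. (14), we obtain $\int\hat b\,d\sigma_x\to2\pi b(0)$ for every smooth compactly supported $b$. This proves Eq. (15).

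The functions $G$ and $G_1$ converge locally uniformly away from $\lambda=0$ and have zero integral. Hence, under either alternative of (A2), their integrals against $\sigma_x$ tend to zero almost everywhere in $\{V<0\}$.

*The allowed region.* Replacing $a$ by 1 in Eq. (13) costs $O(h^{4/3}\ln(1/h))$ on $\mathcal B$. Indeed, $(a-1)/t^2$ is bounded and has derivative $O(1/|t|)$. We estimate trivially for $|t|\le h^{1/3}$ and use Eq. (7) elsewhere. Thus, with $I_2$ taken at $E=0$,

$$
n=n_0-\frac h{2\pi}I_2+\mathcal R,\qquad|\mathcal R|\le Ch\ \text{ on }\mathcal B,\qquad\int_{V<0}\mathcal R^2=o(h^2).\tag{16}
$$

By Eq. (8), $|hI_2|\le Ch^{4/3}/(|V|+h^{2/3})$. Consequently, for every $R\ge1$,

$$
\frac1{h^2}\int_{V<-Rh^{2/3}}(n-n_0)^2\le\frac CR+o(1).\tag{17}
$$

*The edge layer.* For $|V|\le Rh^{2/3}$, put $\epsilon=(hF)^{2/3}$, $u=V/\epsilon$ and $\theta=T/\epsilon$. Substitute $t=hs/\epsilon$ in $I_2$. The integrand is dominated by $C\min(|s|,s^{-2})$, so that uniformly in the layer

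$$
n=\epsilon\,\nu_\theta(u)+o(h^{2/3}),\qquad
\nu_\theta(u)=L_\theta(u)-\frac1{2\pi}\int M(\theta s)\frac{e^{-is^3/12}-1}{s^2}e^{-isu}ds .\tag{18}
$$

This is the Airy-gas profile [7]; in particular $\nu_0''(u)=4^{1/3}{\rm Ai}(4^{1/3}u)$. For bounded $\theta$, passing to the limit in Eqs. (10) and (16) gives $\nu_\theta\ge0$ and $|\nu_\theta-L_\theta|\le C/(1+|u|)$, as well as $\nu_\theta\le Ce^{-cu}$ for $u>0$.

*Higher temperatures.* Suppose that $\delta=h^2/T^3\to0$. Then $n-n^s=O(h^\infty)$ for all $x$, by Eq. (12) and the crude bound. Equations (4) and (6) give, for all real $t$,

$$
\psi ae^{iW/h}-1=\frac{t^2}6\nabla^2V-\frac{it^3}{12h}F^2+O\Big((1+F^4)\Big[|t|^3+\frac{|t|^5}h+\frac{t^6}{h^2}\Big]\Big).
$$

In Eq. (13), the factor $M$ confines $t$ to the scale $h/T$. Hence

$$
n=n_0+h^2n_2+O\big((1+F^4)h^2T^{-2}\delta^{1/2}\big),\qquad
n_2=-\frac{\nabla^2V}6L_T''(V)-\frac{F^2}{12}L_T'''(V).\tag{19}
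$$

This is the density of Ref. [3], now with a remainder bound.

### C. Semiclassical kinetic energy

With $e_T(E)=Ef_T(E)$ we have $K=2\,{\rm Tr}\,e_T(H)-\int V\rho$. We use two standard trace expansions [15]. First, uniformly for $g$ in bounded sets of Schwartz functions,

$$
{\rm Tr}\,g(H)=\frac1{4\pi h^2}\int d^2x\int_V^\infty g(E)\,dE+\frac1{48\pi}\int g'(V)\nabla^2V+O(h).\tag{20}
$$

Second, let $\chi$ be smooth, supported in the noncritical interval $(-\eta,\eta)$, and equal to 1 near zero. If $t_0$ is small enough, there are smooth compactly supported functions $c_k$ such that

$$
\sum_j\frac{\chi(E_j)}h\,\kappa\Big(\frac{E-E_j}h\Big)=\frac{c_0(E)}{h^2}+\frac{c_1(E)}h+c_2(E)+O\big(h(1+|E|)^{-3}\big).\tag{21}
$$

Integrating Eq. (21) against smooth test functions identifies the $c_k$ with the coefficients of Eq. (20). Since the $c_k$ are smooth, this identification extends to the Lipschitz function $e_0$.

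We apply Eq. (20) to $(1-\chi)e_T$, which on the spectrum is uniformly Schwartz, and integrate Eq. (21) against $e_T$. The only contribution omitted is

$$
h\sum_j\chi(E_j)G_1(E_j/h)=\frac1{4\pi}\int d^2x\int\chi(h\lambda)G_1(\lambda)\,d\sigma_x .
$$

There are $O(h^{-2})$ levels in the sum, so those with $|E_j|>h^{2/3}$ are negligible by Eq. (12). For the rest, the inner integral is bounded on $\mathcal B$ and tends to zero almost everywhere in $\{V<0\}$. For $V>0$ it is at most $Ch^{-1}e^{-V/2h^{2/3}}$ by Eq. (9). The omitted contribution is therefore $o(1)$, and

$$
2\,{\rm Tr}\,e_T(H)=\frac1{2\pi h^2}\int[\tau_T(n_0)+Vn_0]+\frac1{24\pi}\int e_T'(V)\nabla^2V+o(1).\tag{22}
$$

Subtracting $\int V\rho+K_{\rm TF}[\rho]$ gives

$$
K-K_{\rm TF}[\rho]=\frac1{24\pi}\int e_T'(V)\nabla^2V-\frac1{2\pi h^2}\int B_T(n,V)+o(1),\tag{23}
$$

where

$$
B_T(n,v)=\tau_T(n)-\tau_T(L_T(v))+v\,[n-L_T(v)].
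$$

Since $\tau_T'(n)=n/(1-e^{-n/T})$, we have $0\le\tau_T''\le1$. Taylor's theorem gives

$$
B_T(n,V)=\ell_T(V)(n-n_0)+D,\qquad0\le D\le\tfrac12(n-n_0)^2,\tag{24}
$$

with $\ell_T(v)=v+(1+e^{v/T})L_T(v)$ and $\ell_0(v)=v_+$. Note that $0\le\ell_T(v)\le v_++CTe^{-v_-/2T}$.

### D. Second-order kinetic energy at all temperatures

*The case $T/h^{2/3}\to\infty$.* Put $R_1=8\ln(1/\delta)$. By Eq. (10), the region $V>R_1T$ contributes $O(T^3e^{-R_1/4})=O(h^2\delta)$ to $\int B_T$. Its contribution to $\int\ell_Tn_2$ is $O(e^{-R_1/4})$.

On $V\le R_1T$ we have $F^2\le CR_1$ and $\int\ell_T\le CR_1^2T^2$. Equation (19) therefore gives

$$
\int\ell_T(n-n_0)=h^2\int\ell_Tn_2+O(h^2\delta^{1/2}R_1^4).
$$

It also gives $\int_{0<V<R_1T}D=O(h^2\delta R_1^5)$. Finally, $\int_{V<0}D=o(h^2)$ by Eqs. (17) and (18), because $\nu_\theta-L_\theta\to0$ uniformly as $\theta\to\infty$.

Insert these estimates in Eq. (23) and use $\int q(V)\nabla^2V=-\int q'(V)F^2$. The result is $K-K_{\rm TF}[\rho]=K^{(2)}+o(1)$, where

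$$
K^{(2)}=\frac1{24\pi T}\int F^2\,w(V/T),\qquad
w=-e_1''-2\ell_1'L_1''-\ell_1L_1'''=\frac{2z}{(1+z)^2}-\frac{\ln(1+z)}{1+z},\tag{25}
$$

and $z=e^{-u}$ in $w(u)$.

After one partial integration, the gradient correction of Ref. [3] takes the form

$$
\frac T{24\pi}\int\Big[\frac2{e^y-1}-\frac{ye^y}{(e^y-1)^2}\Big]|\nabla y|^2,\qquad y=\frac nT .\tag{26}
$$

On the TF density, $y=\ln(1+z)$, this is exactly $K^{(2)}$. The correction of Ref. [3] is thus proved in this range.

Moreover $\int w\,du=2-\pi^2/6$. As $T\to0$, the weight in Eq. (25) concentrates on $\Gamma$, and

$$
K^{(2)}\to\frac{2-\pi^2/6}{24\pi}\oint_\Gamma F\,dl .
$$

We take this limit as the definition of $K^{(2)}$ at $T=0$. Although the correction of Ref. [3] vanishes pointwise in the interior, its integral does not.

*The case of bounded $T/h^{2/3}$.* By Gauss's theorem, the first term of Eq. (23) tends to $(24\pi)^{-1}\oint F\,dl$. Equations (10), (16), (17) and (24) show that the region $|V|>Rh^{2/3}$ contributes at most $C/R+o(1)$ to the second term.

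Inside the layer we use Eq. (18) and the homogeneity $B_T(\epsilon\nu,\epsilon u)=\epsilon^2B_\theta(\nu,u)$. To leading order $d^2x=\epsilon\,du\,dl/F$, and $\epsilon^3=h^2F^2$. Letting $h\to0$ and then $R\to\infty$, we find

$$
K-K_{\rm TF}[\rho]=\frac1{24\pi}\oint_\Gamma F\,\Phi(T/\epsilon)\,dl+o(1),\qquad
\Phi(\theta)=1-12\int_{-\infty}^\infty B_\theta(\nu_\theta(u),u)\,du .\tag{27}
$$

The bounds following Eq. (18) show that this integral converges absolutely and that $\Phi$ is continuous on $[0,\infty)$.

As $\theta\to\infty$, Eq. (18) shows that $\theta^2(\nu_\theta-L_\theta)(\theta y)\to-L_1'''(y)/12$ in the Schwartz space. By Eq. (24),

$$
\Phi(\infty)=1+\int\ell_1L_1'''\,du=\int w\,du=2-\frac{\pi^2}6 .
$$

The two cases therefore combine into our main result. *Under (A1) and (A2), as $h\to0$ with arbitrary $T=T(h)\in[0,T_0]$,*

$$
\boxed{\;K=K_{\rm TF}[\rho]+K^{(2)}+\frac1{24\pi}\oint_\Gamma|\nabla V|\left[\Phi\!\left(\frac T{(\hbar^2|\nabla V|^2/2m)^{1/3}}\right)-2+\frac{\pi^2}6\right]dl+o(1).\;}\tag{28}
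$$

*The function $\Phi$, defined by Eqs. (18) and (27), is independent of the trap.* When periodic orbits have measure zero, the error is uniform on all of $[0,T_0]$.

The value at $\theta=0$ can be found in closed form. Here $B_0=\frac12(\nu_0-u_-)^2+u_+\nu_0$. Plancherel's theorem, and two partial integrations combined with ${\rm Ai}''(y)=y\,{\rm Ai}(y)$, give respectively

$$
\begin{aligned}
\int(\nu_0-u_-)^2du&=\frac1{2\pi}\int\frac{4\sin^2(s^3/24)}{s^4}ds=\frac1{36},\\
\int_0^\infty u\,\nu_0\,du&=\frac1{24}\int_0^\infty y^3{\rm Ai}(y)\,dy=\frac1{36}.
\end{aligned}\tag{29}
$$

Hence $\int B_0\,du=1/24$ and $\Phi(0)=1/2$, which proves Eq. (1). The same correction holds for $h\ll T\ll h^{2/3}$ with no assumption on the orbits. Since $1/2\ne2-\pi^2/6$, the correction $K^{(2)}$ alone is wrong for $T\ll h^{2/3}$.

At $T=0$ the first term of Eq. (23) is the energy shift of Ref. [5]. Half of that shift is already produced by the TF energy functional when the exact density replaces the TF density. Only the other half is a correction to the functional.

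### E. The von Weizsäcker coefficient at zero temperature

We now express Eq. (1) through the density alone, by evaluating

$$
K_{\rm vW}[\rho]=\frac{\hbar^2}{8m}\int\frac{|\nabla\rho|^2}\rho=\frac1{8\pi}\int\frac{|\nabla n|^2}n .
$$

By Eq. (16), $|n-n_0|\le Ch^{2/3}$ on $\mathcal B$. Fix $R\ge2$ so large that $|V|/2\le n\le2|V|$ on $\mathcal I=\{V\le-Rh^{2/3}\}$. We use the identity

$$
h^2\int\zeta|\nabla\varphi_j|^2=\int\Big[(E_j-V)\zeta+\frac{h^2}2\nabla^2\zeta\Big]\varphi_j^2\tag{30}
$$

with two choices of the weight $\zeta$.

First let $\zeta\ge0$ be a smooth step in $V/h^{2/3}$, equal to 1 outside $\mathcal I$ and to 0 for $V\le-(R+1)h^{2/3}$. The Cauchy-Schwarz inequality gives $|\nabla n|^2/n\le16\pi h^2\sum_jf_0(E_j)|\nabla\varphi_j|^2$. Occupied levels have $E_j\le0$, so

$$
\int\zeta\frac{|\nabla n|^2}n\le\frac4{h^2}\int\Big[V_-\zeta+\frac{h^2}2|\nabla^2\zeta|\Big]n\le C .
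$$

The last step holds because the bracket, the density and the area of the layer supporting the bracket are each $O(h^{2/3})$.

On $\mathcal I$, differentiating Eq. (13) gives

$$
\nabla n^s+\nabla V=\frac{i\nabla V}{2\pi}I_1-\frac1{2\pi}\int\psi\,\frac{i(a\nabla S+t\nabla V)+h\nabla a}{t^2}\,e^{iS/h}dt .
$$

Here $(a\nabla S+t\nabla V)/t^2$ has bounded variation and $\nabla a=O(t^2)$. Equations (7) and (8) therefore bound the right side by $Ch^{1/3}|V|^{-1/2}$.

For the long-time part, the Cauchy-Schwarz inequality and the bounds on $\sigma_x$ give

$$
|\nabla(n-n^s)|^2\le Ch^3\sum_j|G(E_j/h)|\,|\nabla\varphi_j|^2 .
$$

Now take $\zeta=1/|V|$ on $\mathcal I$, cut off smoothly so that it vanishes for $V\ge-h^{2/3}$. The bracket in Eq. (30) is then at most $C(1+|E_j|h^{-2/3})$. Summing over $j$ with Eq. (12), we obtain $\int_{\mathcal I}|\nabla(n-n^s)|^2/|V|\le C$. Altogether,

$$
\int_{\mathcal I}\frac{|\nabla n+\nabla V|^2}{|V|}\le C,\qquad
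\int_{\mathcal I}\frac{F^2}n=\frac23\ln\frac1h\oint_\Gamma F\,dl+O(1).\tag{31}
$$

The second relation follows from $1/n=1/|V|+O(h^{2/3}V^{-2})$ and the coarea formula.

Since $\ln N=2\ln(1/h)+O(1)$, the triangle inequality gives

$$
K_{\rm vW}[\rho]=\frac{\ln N}{24\pi}\oint_\Gamma F\,dl+O(\sqrt{\ln N}).
$$

Comparison with Eq. (1) yields, for every trap satisfying (A1) and (A2) at $T=0$,

$$
\boxed{\;K=\frac{\pi\hbar^2}{2m}\int\rho^2+\frac{1+o(1)}{2\ln N}\;\frac{\hbar^2}{8m}\int\frac{|\nabla\rho|^2}\rho .\;}\tag{32}
$$

Thus a vW term is justified at zero temperature. Its coefficient is asymptotically independent of the trap, but it cannot be independent of $N$.

## III. COMPARISON WITH EXACT RESULTS

The isotropic oscillator violates (A2) at $T=0$, since all its orbits are periodic. It nevertheless provides an independent check of Eq. (29).

Take $\hbar=m=\omega=1$, fill $J$ shells, and put $\mu=J+\frac12$ and $V=|x|^2/2-\mu$. Then $\oint F\,dl=4\pi\mu$, and

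$$
2\,{\rm Tr}\,e_0(H)=\sum_{k=1}^J2k(k-\mu)=-\frac{\mu^3}3+\frac\mu{12}.\tag{33}
$$

The first term is the TF value. In place of Eq. (23) we therefore have the exact relation

$$
K-K_{\rm TF}[\rho]=\frac\mu{12}-\frac1{2\pi h^2}\int B_0(n,V).
$$

Brack and van Zyl showed that the left side vanishes [2]. The last term, including its prefactor, must then equal $\mu/12$. This is precisely the edge value given by Eq. (29), namely $(2\pi)^{-1}\cdot\frac1{24}\cdot4\pi\mu$.

The calculation also explains their identity. Equation (22) would give $\mu/6$ for the second term of Eq. (33), so shell closure lowers the energy by $\mu/12$. This shell energy cancels the edge correction $(48\pi)^{-1}\oint F\,dl=\mu/12$ exactly. In particular, (A2) cannot be dropped.

The cancellation does not survive an incommensurate deformation. If $\omega_1/\omega_2$ is irrational, the only periodic orbits are the two normal modes. Gauss's theorem gives $\oint F\,dl=2\pi\mu(\omega_1/\omega_2+\omega_2/\omega_1)$, and $\mu\simeq\hbar\sqrt{\omega_1\omega_2N}$. Equation (1) becomes

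$$
K-K_{\rm TF}[\rho]=\frac{\hbar\,(\omega_1^2+\omega_2^2)}{24\sqrt{\omega_1\omega_2}}\sqrt N+o(\sqrt N).\tag{34}
$$

## IV. CONCLUSIONS AND OUTLOOK

We have obtained the leading correction to the 2D TF kinetic energy functional for smooth traps, with no lower limit on the temperature when periodic orbits have measure zero. The correction of Ref. [3] is recovered for $T\gg(\hbar^2|\nabla V|^2/2m)^{1/3}$. Below that scale the turning-line singularity is resolved by the universal function $\Phi$. At $T=0$ a positive correction remains, asymptotically equal to a vW term with coefficient $1/(2\ln N)$.

These statements concern exact equilibrium densities. They do not assert that minimizing Eq. (32) reproduces the edge profile, and the coefficient there need not agree with one fitted to self-consistent energies, as in Ref. [4]. We have also not estimated the rate at which the remainder in Eq. (28) vanishes. A natural next step is to construct a variational functional that reproduces both $\Phi$ and the Airy profile.
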